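\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Skin effect for the eigenvectors of banded Toeplitz matrices in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Toeplitz matrices obtained by restricting a finite-range convolution operator on $\Z^d$, $d\geq 3$, to a large convex body $N\Omega$. Zhang, Yang and Fang predicted that for generic shapes the eigenvectors pile up at the boundary as soon as the range of the symbol has positive area. The prediction includes reciprocal operators, which have no preferred direction. We prove it for scalar reciprocal operators on generic smooth convex bodies: every eigenvector whose eigenvalue stays away from a fixed compact set of area zero is smaller than any power of $N$ in the bulk. No disorder is added to the matrix.

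We also obtain the following: (i) for $d=3$ and every smooth positively curved body, the ball included, these eigenvectors occupy a vanishing fraction of the sites; (ii) for non-reciprocal symbols the bulk decay holds outside a convex set determined by a winding vector; (iii) for most scalar or block symbols in a given gauge class, most eigenvectors concentrate exponentially near a single boundary point.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Fix an integer $d\geq 3$ and complex numbers $a_k$ indexed by a finite set $\mathcal A\subset\Z^d$. They define the \emph{symbol}
\begin{equation}
a(\theta)=\sum_{k\in\mathcal A}a_ke^{ik\cdot\theta},\qquad \theta\in\T^d:=\R^d/2\pi\Z^d .
\end{equation}
Let $\Omega\subset\R^d$ be a bounded open convex set whose boundary is $C^\infty$ and has positive principal curvatures. We write $n(x)$ for the outer unit normal at $x\in\partial\Omega$. For a positive integer $N$ put $\Omega_N:=N\Omega\cap\Z^d$ and form the \emph{multilevel Toeplitz matrix}
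\begin{equation}
T_N(a)=(a_{y-x})_{x,y\in\Omega_N},
\end{equation}
with $a_k=0$ for $k\notin\mathcal A$. Eigenvectors are normalized in $\ell^2$ and extended by zero to $\Z^d$. Our subject is their behavior as $N\to\infty$. One speaks of a \emph{skin effect} \cite{YW} when they concentrate near the boundary.

We begin with what is known. In one dimension, eigenvalues and eigenvectors are described by the roots of $a=\lambda$, ordered by modulus \cite{SS,BG}, and the skin effect is governed by the winding number of the symbol \cite{OKSS}. Rigorous treatments of block symbols and resonator chains are given in \cite{KSB,ABCDH}, and of randomly perturbed matrices in \cite{BVZ}. For a scalar \emph{reciprocal} symbol, that is, when $a(-\theta)=a(\theta)$, all winding numbers vanish and this mechanism is absent.

Zhang, Yang and Fang \cite{ZYF} asserted that in higher dimensions the skin effect occurs for generic shapes whenever $a(\T^d)$ has positive area. They distinguished a \emph{corner} skin effect, caused by non-reciprocity, from a \emph{geometry-dependent} one. The latter occurs for reciprocal symbols, and it can disappear for special shapes such as a cube. Their argument is a physical one. In dimension three it proceeds by a reduction to two-dimensional subsystems and their winding numbers, and it gives no estimate for the eigenvectors of the finite matrix. Later work proposes formulas for the spectrum and the decay rates \cite{WSW,XXH}, and predicts power-law skin modes on parallelotopes \cite{ZSS}. To our knowledge, the skin effect has not been proved for any reciprocal symbol on a curved domain in dimension $d\geq 3$.

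The aim of this paper is to give such a proof. Write
$$Z_\lambda:=\{\theta\in\T^d\mid a(\theta)=\lambda\}.$$
We call $x\in\partial\Omega$ \emph{doubly resonant} if $n(x)$ is orthogonal to two linearly independent vectors of $\Z^d$. We use one hypothesis on the eigenvalue and one on the shape.

\begin{itemize}
\item[H1.] The number $\lambda$ is a regular value of $a:\T^d\to\C\simeq\R^2$, and no component of $Z_\lambda$ is a translate of a subtorus.
\item[H2.] Every affine two-dimensional plane contains only finitely many doubly resonant points.
\end{itemize}

Both hold generically.

\begin{proposition}\label{prop:generic} (Sufficient conditions for H1 and H2).
\begin{itemize}
\item[(a)] If the vectors $k$ with $a_k\neq0$ span $\R^d$, then the set of $\lambda$ for which H1 fails is compact and has area zero.
\item[(b)] H2 holds for a residual set of bodies, in the $C^\infty$ topology on support functions. For any $\Omega$, it holds after adding to the support function almost any small polynomial of degree at most $6d$ on the unit sphere.
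\item[(c)] If $d=3$, then for every $\Omega$ at most countably many planes contain infinitely many doubly resonant points.
\end{itemize}
\end{proposition}

Positive spectral area enters through H1. If $a(\T^d)$ has positive area, then under the assumption of (a) almost all of its points satisfy H1. If it has area zero, then none of its points does.

Section~\ref{sec:main} states the results for general symbols, and Section~\ref{sec:case} specializes them to reciprocal ones. The proofs are collected in Section~\ref{sec:proofs}. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:concl} records what remains open.

\section{Localization of the eigenvectors}\label{sec:main}

\subsection{Definitions}

Let $\lambda$ be a regular value of $a$. Then $Z_\lambda$ is empty or a compact real analytic submanifold of codimension two, and $1/(a-\lambda)$ is integrable. The normal plane of $Z_\lambda$ at $\theta$ is
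$$\Pi_\theta:=\operatorname{span}\{\nabla\Re a(\theta),\nabla\Im a(\theta)\}.$$

\begin{definition} (The winding vector). We put
$$J(\lambda):=\frac1{(2\pi)^d}\int_{\T^d}\Im\frac{\nabla a(\theta)}{a(\theta)-\lambda}\,d\theta\in\R^d ,$$
and we denote by $\mathcal C(\lambda)$ the closed convex hull of $\{x\in\partial\Omega\mid J(\lambda)\cdot n(x)<0\}$.
\end{definition}

The components of $J(\lambda)$ are the averaged winding numbers of $a-\lambda$ along the coordinate circles. They form the gradient at the origin of the Ronkin function used in \cite{WSW}. If $J(\lambda)=0$ then $\mathcal C(\lambda)$ is empty. Otherwise $\mathcal C(\lambda)$ misses a neighborhood of the boundary point with normal $J/|J|$; for a ball it is a half ball.

\subsection{Decay in the bulk}

\begin{theorem}\label{thm:main} (Decay in the bulk).
Let $\lambda_0$ satisfy H1 and let $y_0\in\Omega\setminus\mathcal C(\lambda_0)$. Assume that each plane $y_0+\Pi_\theta$, $\theta\in Z_{\lambda_0}$, contains only finitely many doubly resonant points, as is the case under H2. Then for every $M>0$ there are neighborhoods $U$ of $y_0$ and $V$ of $\lambda_0$, and a number $N_0$, such that
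\begin{equation}
|\psi(y)|\leq N^{-M},\qquad y\in NU\cap\Z^d,
\end{equation}
for all $N\geq N_0$ and every eigenvector $\psi$ of $T_N(a)$ with eigenvalue in $V$.
\end{theorem}

The proof has three parts. Near a boundary point whose normal $n$ is almost orthogonal to a lattice vector $k$, the winding of $a-\lambda$ along lines of direction $n$ oscillates slowly. A scalar Wiener--Hopf factorization converts this into a bound of the form $\exp(-\gamma_k/|k\cdot n|)$ on the boundary (Section~\ref{sec:boundary}). The numbers $\gamma_k$ are expressed through Fourier coefficients of $Z_\lambda$, and $\sum_k\gamma_k/|k|$ diverges (Section~\ref{sec:diverge}). Finally, at frequencies near $\theta\in Z_\lambda$ the eigenvalue equation is a Cauchy--Riemann equation on the planes parallel to $\Pi_\theta$. Since $1/|t|$ is not integrable, each $k$ improves the interior bound by a factor $N^{-c\gamma_k/|k|}$ (Section~\ref{sec:slices}).

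These steps adapt classical ideas. Factorization with respect to irrational half-spaces goes back to Helson and Lowdenslager \cite{HL}, and the averaged winding is a mean motion in the sense of Jessen and Tornehave \cite{JT}. Propagation along two-dimensional leaves for complex symbols is due to Duistermaat and H\"ormander \cite{DH}. Our mean square argument is in the spirit of the Fourier method in discrepancy theory \cite{BC}. We prove everything we need directly.

\subsection{Typical symbols in a gauge class}

When $J(\lambda)\neq0$, Theorem~\ref{thm:main} says nothing inside $\mathcal C(\lambda)$. The next, more elementary, result covers most symbols of this kind. It allows a block symbol $A(\theta)=\sum_{k\in\mathcal A} A_ke^{ik\cdot\theta}$, whose coefficients are square matrices of a fixed size.

For $v\in\R^d$ let $A^v(\theta):=A(\theta+iv)$. This is the imaginary gauge transformation of Hatano and Nelson \cite{HN}. The matrices $T_N(A)$ and $T_N(A^v)$ are similar, and an eigenvector $\psi$ of the first gives the eigenvector $\psi^v(y):=e^{v\cdot y}\psi(y)$ of the second, up to normalization.

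\begin{theorem}\label{thm:gauge} (Concentration at a boundary point).
Assume that there is no $\lambda$ with $\det(A(\theta)-\lambda I)\equiv0$. For every $\varepsilon>0$ there are $c>0$ and $N_0$ with the following property. Let $N\geq N_0$ and let $\psi$ be an eigenvector of $T_N(A)$. Then for all $v\in[-1,1]^d$ outside a set of measure at most $\varepsilon$ there is a point $x\in\partial\Omega$ such that
$$|\psi^v(y)|\leq e^{-cN}\max|\psi^v|\qquad\text{whenever }|y-Nx|\geq\varepsilon N .$$
\end{theorem}

Choose one eigenvector for each eigenvalue, counted with multiplicity. By Markov's inequality, for $v$ outside a set of measure $\sqrt\varepsilon$ (which may depend on $N$), all but a fraction $\sqrt\varepsilon$ of them are concentrated in this way. This is a form of the corner skin effect of \cite{ZYF}. It gives no information about a prescribed symbol, such as a reciprocal one.

\section{A case study: reciprocal symbols}\label{sec:case}

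If $a(-\theta)=a(\theta)$, then the integrand defining $J(\lambda)$ is odd. Hence $J(\lambda)=0$ and $\mathcal C(\lambda)$ is empty for every regular value $\lambda$. Theorem~\ref{thm:main} then gives the geometry-dependent skin effect.

\begin{corollary}\label{cor:generic} (Generic shapes).
Let $a$ be reciprocal and let $\Omega$ satisfy H2. Let $K\subset\C$ be a compact set on which H1 holds, let $\Omega'\subset\Omega$ be compact, and let $M>0$. Then for all large $N$, every eigenvector $\psi$ of $T_N(a)$ with eigenvalue in $K$ satisfies
$$\sum_{y\in N\Omega'\cap\Z^d}|\psi(y)|^2\leq N^{-M}.$$
\end{corollary}

\begin{corollary}\label{cor:three} (All shapes in dimension three).
Let $d=3$, let $a$ and $K$ be as above, and do not assume H2. For all $\varepsilon,M>0$ and all large $N$ there is a set of at most $\varepsilon N^3$ sites outside of which $|\psi|\leq N^{-M}$, simultaneously for all eigenvectors with eigenvalue in $K$.
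\end{corollary}

\begin{proof}
For Corollary~\ref{cor:generic}, cover $\Omega'\times K$ by finitely many of the sets $U\times V$ in Theorem~\ref{thm:main}. For Corollary~\ref{cor:three}, choose a compact $\Omega'\subset\Omega$ that avoids the planes in Proposition~\ref{prop:generic}(c) and has $\operatorname{vol}(\Omega\setminus\Omega')<\varepsilon/2$. A finite cover of $\Omega'\times K$ contains $U'\times K$, where $U'\supset\Omega'$ is a finite union of open balls. The sites of $\Omega_N\setminus NU'$ form the required set.
\end{proof}

Both corollaries hold for any symbol such that $J=0$ on $K$.

\section{Proofs}\label{sec:proofs}

\subsection{Some preliminaries}

In Sections 4.1--4.4 we fix $\lambda_0$ satisfying H1 and write $b_0:=a-\lambda_0$ and $Z:=Z_{\lambda_0}$. We let $\psi$ be an eigenvector with eigenvalue $\lambda$ close to $\lambda_0$, and put $b:=a-\lambda$. The \emph{residual}
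$$\rho(x):=\sum_ka_k\psi(x+k)-\lambda\psi(x),\qquad x\in\Z^d,$$
is bounded, vanishes on $\Omega_N$, and is supported within distance $O(1)$ of $N\partial\Omega$. With $\widehat f(\theta):=\sum_yf(y)e^{-i\theta\cdot y}$ we have $\widehat\rho=b\widehat\psi$.

\subsubsection*{Localization in frequency}

Fix $\chi:\R^d\to[0,1]$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, with the Gevrey bounds $|\partial^\alpha\chi|\leq C^{|\alpha|+1}(\alpha!)^2$. For finitely supported $f$ put
\begin{equation}
f^{\theta,r}(x):=\frac1{(2\pi)^d}\int_{\R^d}\chi(\xi/r)\widehat f(\theta+\xi)e^{i\xi\cdot x}\,d\xi,\qquad x\in\R^d .
\end{equation}
We use the two scales $r_1:=N^{-0.2}$ and $r_2:=N^{-0.6}$. A quantity is called \emph{negligible} if it is $O(\exp(-cN^{0.07}))$ for some $c>0$. It remains so after multiplication by $\exp(O(N^{0.01}))$.

\begin{lemma}\label{lem:gevrey}
If $\Phi$ is holomorphic and bounded by $B$ on $\{\xi\in\C^d\mid|\xi|<3r\}$, then
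$$\Big|\int_{\R^d}\chi(\xi/r)\Phi(\xi)e^{i\xi\cdot x}\,d\xi\Big|\leq CBr^de^{-c\sqrt{r|x|}},\qquad x\in\R^d .$$
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\chi(\xi)\Phi(r\xi)/B$ satisfies the same type of bounds as $\chi$. Integrate by parts a small multiple of $\sqrt{r|x|}$ times.
\end{proof}

In particular, $f^{\theta,r_1}$ is negligible at distance $N^{0.35}$ from the support of $f\in\{\psi,\rho\}$, and $f^{\theta,r_2}$ is negligible at distance $N^{0.75}$.

\subsubsection*{The symbol on a line}

\begin{lemma}\label{lem:line}
There is an integer $q\geq1$, depending only on $\mathcal A$, with the following property. Let $n_0$ be a unit vector such that $n_0^\perp\cap\Z^d$ has rank one. For all $\theta\in\T^d$, all unit vectors $n$ near $n_0$ and all $\lambda$ near $\lambda_0$, the function $g(s):=b(\theta+sn)$ has at most $q$ zeros in $|s|\leq3$. Moreover, uniformly in these parameters:
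\begin{itemize}
\item[(a)] $|g(s)|\geq c\min\{1,\dist(s,g^{-1}(0))\}^q$ for $|\Im s|\leq1$;
\item[(b)] $\arg g$ varies by at most $C$ on any zero-free horizontal segment of length at most one in $|\Im s|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g$ solves $\prod_{k\in\mathcal A\cup\{0\}}(d/ds-ik\cdot n)g=0$. As $n$ runs over the sphere, the solutions with initial data of norm one form a compact family of non-zero entire functions. Hurwitz' theorem gives a bound $q$ for their number of zeros in $|s|\leq 3$.

No function $b_0(\theta+sn_0)$ vanishes identically. Otherwise $Z$ would contain the closure of a line of direction $n_0$, which has dimension $d-1$. By compactness, $\max_{|s|\leq1}|g|\geq c$ and $\max_{|s|\leq4}|g|\leq C$.

Write $g=PQ$, where the monic polynomial $P$ carries the zeros in $|s|\leq5/2$. Then $Q$ is bounded in $|s|\leq4$, is zero-free in $|s|<5/2$, and has $\max_{|s|\leq1}|Q|\geq c$. By Harnack's inequality, $\log|Q|$ and $Q'/Q$ are bounded in $|s|\leq2$. This proves (a) and (b) there, and a real translation of $s$ only changes $\theta$.
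\end{proof}

From now on $\delta:=1/(100q)$.

\subsection{The residual near a resonant normal}\label{sec:boundary}

Let $W:=\Im(\nabla b_0/b_0)\in L^1(\T^d)$. Suppose that $x_0\in\partial\Omega$ has normal $n_0$ with $n_0^\perp\cap\Z^d=\Z k$, $k\neq0$, and let $\theta_0\in\T^d$. Define
\begin{equation}\label{def:G}
m_l:=\frac1{(2\pi)^d}\int_{\T^d}W\cdot n_0\;e^{-ilk\cdot\theta}d\theta,\qquad
G(\kappa):=\sum_{l\neq0}\frac{m_l}{2|l|}e^{il\kappa},\qquad
\gamma:=G(k\cdot\theta_0)-\min G .
\end{equation}
We will see that the $m_l$ are the Fourier coefficients of a bounded real function, so $G$ is real and continuous. Note that $m_0=J(\lambda_0)\cdot n_0$, and that $\gamma$ does not change if $k$ is replaced by $-k$.

\begin{proposition}\label{prop:boundary} (Boundary estimate).
Assume that $m_0\geq0$ and $\gamma>0$. Let $(x,\theta,\lambda)\in\partial\Omega\times\T^d\times\C$ lie in a sufficiently small neighborhood of $(x_0,\theta_0,\lambda_0)$, and let $N$ be sufficiently large. If $N^{-\delta}\leq|k\cdot n(x)|\leq N^{-\delta/2}$ and $|x'-Nx|\leq N^{0.35}$, then
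\begin{equation}\label{eq:boundary}
|\rho^{\theta,r_1}(x')|\leq\exp\Big(-\frac{\gamma}{2|k\cdot n(x)|}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider any sequence of such data with $N\to\infty$ and $(x,\theta,\lambda)\to(x_0,\theta_0,\lambda_0)$. Put $n:=n(x)$, $T:=1/|k\cdot n|$ and $\kappa_0:=k\cdot\theta_0$. It suffices to prove that
\begin{equation}\label{eq:limsup}
\limsup T^{-1}\log|\rho^{\theta,r_1}(x')|\leq-\gamma .
\end{equation}
We may assume that $k\cdot n=1/T$. Fix $R\geq20$; constants may depend on $R$.

\smallskip\emph{Step 1: Localization in space.}
Let $\psi_1$ and $\rho_1$ be the restrictions of $\psi$ and $\rho$ to the ball of radius $L:=N^{0.4}$ around $Nx$. Then $b\widehat\psi_1=\widehat\rho_1+\widehat\rho_2$, where $\rho_2$ is bounded and supported within distance $O(1)$ of the boundary of the ball. For these three functions put
$$\widetilde f(\xi,s):=\sum_yf(y)e^{-i(\theta+\xi+sn)\cdot(y-Nx)},\qquad \xi\in\R^d,\ s\in\C .$$
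By convexity, the height $n\cdot(y-Nx)$ is at most $0$ on $\supp\psi_1$, and at most $C$ on the supports of $\rho_1$ and $\rho_2$. Since $\rho$ vanishes in $N\Omega$, the height is at least $-CL^2/N=-CN^{-0.2}$ on $\supp\rho_1$. Hence
\begin{equation}\label{eq:halfplanes}
|\widetilde\psi_1|\leq CN^d\quad\text{if }\Im s\geq0,\qquad
|\widetilde\rho_1|\leq CN^d\quad\text{if }-N^{0.2}\leq\Im s\leq1 .
\end{equation}

\smallskip\emph{Step 2: The argument of the symbol.}
The function $g(s):=b(\theta+sn)$ has $O(T)$ zeros with $|\Re s|\leq2RT+3$ and $|\Im s|\leq2$. Choose $\tau\in[1/T,2/T]$ at distance at least $cT^{-2}$ from their imaginary parts, and let $I:=[-2RT,2RT]+i\tau$. By Lemma~\ref{lem:line}(a),
\begin{equation}\label{eq:lower}
|g|\geq cT^{-2q}\geq cN^{-0.02}\qquad\text{on }I .
\end{equation}
We claim that, for a suitable branch of the logarithm and uniformly for $|t|\leq2R$,
\begin{equation}\label{eq:arg}
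\log g(Tt+i\tau)=iT\Theta(t)+o(T),\qquad
\Theta(t):=m_0t+\sum_{l\neq0}\frac{m_l}{il}e^{il(\kappa_0+t)} .
\end{equation}

The real part is $O(\log N)=o(T)$. For the imaginary part, let $D_N(\vartheta)$ be the increment of $\arg b$ along the segment $\vartheta+(u+i\tau)n$, $0\leq u\leq1$, when this segment is free of zeros. Let $D(\vartheta):=\int_0^1W(\vartheta+un_0)\cdot n_0\,du$. These functions are uniformly bounded by Lemma~\ref{lem:line}(b). Off the closed null set $Z-[0,1]n_0$, the function $D$ is continuous and $D_N\to D$ locally uniformly. Again by Lemma~\ref{lem:line}(b),
$$\arg g(Tt+i\tau)-\arg g(i\tau)=T\int_0^tD_N(\theta+Tun)\,du+O(1).$$
For $j\in\Z^d$, the integral $\int_0^te^{ij\cdot(\theta+Tun)}du$ tends to $0$ if $j\notin\Z k$, because then $j\cdot n_0\neq0$. If $j=lk$ it tends to $\int_0^te^{il(\kappa_0+u)}du$. So the image of $du$ on $[0,t]$ converges weakly to an absolutely continuous measure, and
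$$\int_0^tD_N(\theta+Tun)\,du\to\int_0^tm(\kappa_0+u)\,du ,$$
where $m(\kappa)$ is the mean of $D$ over $\{\vartheta\mid k\cdot\vartheta=\kappa\}$. The convergence is uniform in $t$, since the integrands are bounded. As $k\cdot n_0=0$, the bounded function $m$ has Fourier coefficients $m_l$. This proves \eqref{eq:arg}.

\smallskip\emph{Step 3: Factorization.}
For $s\in I$ and complex $\xi$ with $|\xi|<3r_1$, \eqref{eq:lower} gives $b(\theta+\xi+sn)=g(s)(1+O(N^{-0.1}))$. Therefore
$$w_\xi(s):=\log b(\theta+\xi+sn)-iT\Theta(\Re s/T)$$
is holomorphic in $\xi$, and $|w_\xi|\leq\epsilon_NT$ on $I$ with $\epsilon_N\to0$. By \eqref{eq:lower} and Lemma~\ref{lem:line}(b),
$$|w_\xi(s)-w_\xi(s')|\leq C\min\{N|s-s'|,\ |s-s'|+\log N,\ \epsilon_NT\},\qquad s,s'\in I.$$
Let $w^*_\xi(s):=\frac1{2\pi i}\int_Iw_\xi(t)(t-s)^{-1}dt$. Subtracting the constant $w_\xi(\Re s+i\tau)$ under the integral, we find for $|s|<RT$ that
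$$|w^*_\xi(s)|\leq C\epsilon_NT+C\int_0^{3RT}\min\{Nu,\ u+\log N,\ \epsilon_NT\}\frac{du}u=o(T).$$
Next define
$$\mathcal G(z):=\begin{cases}\ \ \frac i2m_0z+\sum_{l>0}l^{-1}m_le^{il(\kappa_0+z)},&\Im z>0,\\[1mm]
-\frac i2m_0z+\sum_{l<0}|l|^{-1}m_le^{il(\kappa_0+z)},&\Im z<0 .\end{cases}$$
Its jump across $\R$ is $i\Theta$. Its real part is continuous on $\C$ and equals $G(\kappa_0+z)$ on $\R$. Since $m_0\geq0$, we have $\Re\mathcal G\leq\max G$ everywhere.

Put $E_\xi(s):=T\mathcal G((s-i\tau)/T)+w^*_\xi(s)$. In the disk $|s|<RT$ this function is holomorphic off $I$, and its boundary values from above and below satisfy
\begin{equation}\label{eq:E}
e^{E_{\xi,+}(s)-E_{\xi,-}(s)}=b(\theta+\xi+sn).
\end{equation}
Moreover $\Re E_\xi(s)=T\Re\mathcal G(s/T)+o(T)$, uniformly in $s$ and $\xi$.

\smallskip\emph{Step 4: Gluing.}
For $|s|<RT$ define
$$F(s):=\frac1{(2\pi)^d}\int_{\R^d}\chi(\xi/r_1)e^{i\xi\cdot(x'-Nx)}e^{E_\xi(s)-E_\xi(0)}
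\begin{Bmatrix}\widetilde\psi_1(\xi,s),&\Im s>\tau\\ \widetilde\rho_1(\xi,s),&\Im s<\tau\end{Bmatrix}d\xi .$$
Then $|F(0)|=|\rho_1^{\theta,r_1}(x')|$, which differs negligibly from $|\rho^{\theta,r_1}(x')|$. By \eqref{eq:halfplanes},
\begin{equation}\label{eq:F}
|F(s)|\leq\exp\big(T(\Re\mathcal G(s/T)-G(\kappa_0))+o(T)\big).
\end{equation}
By \eqref{eq:E}, the jump of $F$ across $I$ is
$$\sum_y\rho_2(y)e^{-i(\theta+sn)\cdot(y-Nx)}\frac1{(2\pi)^d}\int_{\R^d}\chi(\xi/r_1)e^{E_{\xi,-}(s)-E_\xi(0)}e^{i\xi\cdot(x'-y)}d\xi .$$
Here $|x'-y|\geq L/2$ and $\Re E_\xi=O(T)$, so the jump is negligible by Lemma~\ref{lem:gevrey}.

Subtracting the Cauchy transform of the jump from $F$ gives a function $F_1$ that is holomorphic in the whole disk. The difference $F-F_1$ is bounded by a negligible quantity times $1+\big|\log|\Im s-\tau|\big|$. Thus $F_1(0)-F(0)$ is negligible. By the mean value property on unit disks, $F_1$ also satisfies \eqref{eq:F} for $|s|\leq RT-1$.

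\smallskip\emph{Step 5: Three circles.}
Choose $z_1\in[0,2\pi]$ with $G(\kappa_0+z_1)=\min G$. Given $\eta>0$, choose $\beta\in(0,1)$ such that $\Re\mathcal G\leq\min G+\eta$ on $|z-z_1|\leq\beta$. Apply Hadamard's three circles theorem to $F_1(Tz)$, with center $z_1$ and radii $\beta$, $7$ and $R/2$. This gives
$$\limsup T^{-1}\log|F_1(0)|\leq-\gamma+\eta+(\max G-\min G)\frac{\log(7/\beta)}{\log(R/(2\beta))}.$$
Letting $R\to\infty$ and then $\eta\to0$ yields \eqref{eq:limsup}.
\end{proof}

\subsection{Divergence of the total gain}\label{sec:diverge}

Let $\theta_0\in Z$ and $y_0\in\Omega$. The plane $y_0+\Pi_{\theta_0}$ meets $\partial\Omega$ transversally in a smooth, strictly convex curve.

\begin{proposition}\label{prop:diverge}
Let $\Gamma$ be an open arc of this curve without doubly resonant points, and let $M>0$. There are finitely many primitive vectors $k\in\Z^d$ and distinct points $x_k\in\Gamma$ such that $k\cdot n(x)$ has a simple zero at $x_k$ along $\Gamma$, and
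$$\sum_k\frac{\gamma_k}{|k|}\geq M .$$
Here $\gamma_k$ is defined by \eqref{def:G} with $x_0=x_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: A cone of lattice vectors.}
For each of the finitely many components of $Z$, consider the vectors orthogonal to all of its tangent spaces. They form a subspace of dimension at most one, since otherwise the component would be a translate of a subtorus. The tangent vectors of $\Gamma$ take infinitely many directions. So there is a point $x_1\in\Gamma$ whose unit tangent $\xi_1\in\Pi_{\theta_0}$ lies in none of these subspaces.

Along $\Gamma$, the function $\xi_1\cdot n(x)$ has a simple zero at $x_1$, because the curvature is positive. By the implicit function theorem, for $\xi$ in a narrow open cone $\mathcal K$ around $\xi_1$, the function $\xi\cdot n(x)$ has a simple zero $x_\xi\in\Gamma$. It depends smoothly on $\xi/|\xi|$, and we write $n_\xi:=n(x_\xi)$. We take $\mathcal K$ disjoint from the subspaces above. For primitive $k\in\mathcal K$ we have $n_k^\perp\cap\Z^d=\Z k$, since $x_k$ is not doubly resonant. In particular these points $x_k$ are distinct.

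\smallskip\emph{Step 2: A formula for $G$.}
Let $\omega_\theta(u,v):=\Im(\overline{\partial_ub_0}\,\partial_vb_0)$. Let $\sigma$ be the pull-back under $b_0$ of the unit mass at $0\in\C$; it has a smooth positive density on $Z$. Since $W=\nabla\arg b_0$, we have
$$\partial_u(W\cdot v)-\partial_v(W\cdot u)=2\pi\,\omega(u,v)\,\sigma$$
in the sense of distributions. For $j\in\mathcal K\cap\Z^d$ put
$$X(j):=(2\pi)^{1-d}\int_Ze^{-ij\cdot\theta}\omega_\theta(j/|j|,n_j)\,d\sigma(\theta).$$
Take the Fourier coefficient of the above identity at $j=lk$, with $u=j$ and $v=n_k$. This gives $m_l=X(lk)/(il|k|)$ for $l\geq1$. So the function $G_k$ attached to $k$ by \eqref{def:G} satisfies
\begin{equation}\label{eq:Gk}
\frac{G_k(\kappa)}{|k|}=\Im\sum_{l\geq1}\frac{X(lk)}{|lk|^2}e^{il\kappa},\qquad
\frac{-\min G_k}{|k|}\geq\frac{|X(lk)|}{2|lk|^2}\quad\text{for all }l\geq1 .
\end{equation}
The inequality holds because the non-negative function $G_k-\min G_k$ has mean $-\min G_k$, and the mean dominates every Fourier coefficient.

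\smallskip\emph{Step 3: A kernel bound.}
For $\Phi\in C_c^\infty(\R^d\setminus\{0\})$ we claim that
\begin{equation}\label{eq:kernel}
\int_Z\Big|\sum_{j\in\Z^d}\Phi(j/Q)e^{ipj\cdot(\theta'-\theta)}\Big|\,d\sigma(\theta)\leq C_\Phi Q^2,
\end{equation}
uniformly in $Q>0$, in integers $p\geq1$ and in $\theta'\in\T^d$. For small $Q$ the sum vanishes. Otherwise Poisson summation bounds it by $CQ^d(1+Q\|p(\theta'-\theta)\|)^{-d}$, where $\|\cdot\|$ is the distance to $2\pi\Z^d$. Now $Z$ is covered by finitely many graphs over $d-2$ of the coordinates. Hence $\sigma\{\theta\mid\|p(\theta'-\theta)\|\leq u\}\leq Cu^{d-2}$ uniformly in $p$, and \eqref{eq:kernel} follows.

\smallskip\emph{Step 4: The size of $X$.}
The vector $\xi_1$ and the orthogonal projection of $n_{\xi_1}$ onto $\Pi_{\theta_0}$ form a basis of that plane. So $\omega_{\theta_0}(\xi_1,n_{\xi_1})\neq0$. Choose $\varphi\in C_c^\infty(\mathcal K)$ with $0\leq\varphi\leq1$ and $\varphi(\xi_1)>0$, such that $\omega_{\theta_0}(\xi,n_\xi)$ has constant sign on $\supp\varphi$. We show that for large $Q$ and all integers $p\geq 1$,
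\begin{align}
\sum_j\varphi(pj/Q)|X(pj)|^2&\leq CQ^2/p^2,\label{eq:X1}\\
\sum_j\varphi(j/Q)|X(j)|^2&\geq cQ^2,\label{eq:X2}\\
\max\{|X(j)|\mid j/Q\in\supp\varphi\}&\to0\qquad\text{as }Q\to\infty.\label{eq:X3}
\end{align}

For \eqref{eq:X1}, write $|X|^2$ as a double integral, expand $\omega$ in coordinates, and use \eqref{eq:kernel} with $Q/p$ in place of $Q$.

For \eqref{eq:X2}, let $\theta'\in Z$. Apply Poisson summation and dilate $Z$ around $\theta'$ by the factor $Q$. The dilated manifold converges to its tangent space. The integral of a Fourier transform over that space is a positive multiple of the integral of the original function over $\Pi_{\theta'}$. Therefore
$$Q^{-2}\sum_j\varphi(j/Q)X(j)e^{ij\cdot\theta'}\to c(\theta')\int_{\Pi_{\theta'}}\varphi(\xi)\,\omega_{\theta'}(\xi/|\xi|,n_\xi)\,d\xi ,$$
with $c(\theta')>0$ continuous. The convergence is bounded, by \eqref{eq:kernel}. The limit is real, continuous in $\theta'$, and non-zero at $\theta_0$. Take a smooth $\beta\geq0$ supported near $\theta_0$ with $\beta(\theta_0)>0$, and put $Y(j):=\int e^{-ij\cdot\theta}\beta\,d\sigma$. Integrating against $\beta\sigma$ gives
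$$\Big|\sum_j\varphi(j/Q)X(j)\overline{Y(j)}\Big|\geq cQ^2 .$$
Since $\sum_j\varphi(j/Q)|Y(j)|^2\leq CQ^2$ by \eqref{eq:kernel}, the Cauchy--Schwarz inequality yields \eqref{eq:X2}.

For \eqref{eq:X3}, fix a unit vector $\xi\in\mathcal K$. By Step~1, the points of $Z$ where $\xi$ is normal to $Z$ form a proper analytic subset of each component. They therefore form a $\sigma$-null set. Cut off a neighborhood of this set of small measure, and integrate by parts on the rest of $Z$. This works uniformly for directions near $\xi$, and compactness gives \eqref{eq:X3}.

\smallskip\emph{Step 5: Conclusion.}
Sum \eqref{eq:X1} over $p>l_0$ and compare with \eqref{eq:X2}. If $l_0$ is a large constant, the vectors $j$ with $\gcd(j)\leq l_0$ contribute at least $cQ^2/2$ to \eqref{eq:X2}. By \eqref{eq:X3},
$$Q^{-2}\sum_{\gcd(j)\leq l_0}\varphi(j/Q)|X(j)|\to\infty .$$
Choose $\varphi_1\in C_c^\infty(\mathcal K)$ with $0\leq\varphi_1\leq1$, equal to $1$ at all points $\xi/l$ with $\xi\in\supp\varphi$ and $1\leq l\leq l_0$. The inequality in \eqref{eq:Gk} gives
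\begin{equation}\label{eq:big}
\sum_{k\ \rm primitive}\varphi_1(k/Q)\frac{-\min G_k}{|k|}\to\infty .
\end{equation}
On the other hand, let $\mu$ be the M\"obius function. The identity in \eqref{eq:Gk} gives
$$\sum_{k\ \rm primitive}\varphi_1(k/Q)\frac{G_k(k\cdot\theta_0)}{|k|}
=\Im\sum_{l,p\geq1}\frac{\mu(p)}{l^2}\sum_j\frac{\varphi_1(pj/Q)}{|pj|^2}X(lpj)e^{ilpj\cdot\theta_0}.$$
By \eqref{eq:kernel}, the sum over $j$ is $O(Q^{-2}(Q/p)^2)=O(p^{-2})$, uniformly in $l$. So the whole expression is bounded. Adding it to \eqref{eq:big} shows that $\sum_k\varphi_1(k/Q)\gamma_k/|k|\to\infty$. Since $\gamma_k\geq0$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:slices}

We first treat a single frequency.

\begin{proposition}\label{prop:slices}
Under the assumptions of Theorem~\ref{thm:main}, let $\theta_0\in Z$ and $M>0$. Then $|\psi^{\theta,r_2}(Ny)|\leq N^{-M}$ for all large $N$ and all $(y,\theta,\lambda)$ near $(y_0,\theta_0,\lambda_0)$ with $a(\theta)=\lambda$.
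\end{proposition}

\begin{proof}
\emph{Step 1: A boundary weight.}
The point $y_0$ lies in the convex hull of the curve $\partial\Omega\cap(y_0+\Pi_{\theta_0})$, but not in $\mathcal C(\lambda_0)$. So this curve has an open arc $\Gamma$ on which $J(\lambda_0)\cdot n\geq0$. After shrinking, $\Gamma$ has no doubly resonant points. Take vectors $k$ and points $x_k$ from Proposition~\ref{prop:diverge}, with $\gamma_k>0$ and $\sum\gamma_k/|k|\geq M'$. The number $M'$ will be chosen at the end.

Fix a smooth function $\varrho$ on $\R^d$ with $\Omega=\{\varrho<0\}$ and Hessian at least the identity. Extend the normal near $\partial\Omega$ by $n:=\nabla\varrho/|\nabla\varrho|$. Let $\beta_k:\R^d\to[0,1]$ be smooth and equal to $1$ near $x_k$, with disjoint supports so small that Proposition~\ref{prop:boundary} applies on them.

Let $F_N$ be a smooth function supported in $N^{-\delta}\leq|t|\leq N^{-\delta/2}$, with $0\leq F_N(t)\leq1/|t|$ and with equality on the right for $2N^{-\delta}\leq|t|\leq N^{-\delta/2}/2$. We may take $F_N^{(j)}=O(N^{(j+1)\delta})$. Put
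$$h(x):=\sum_k\frac{\gamma_k}2\,\beta_k(x)F_N(k\cdot n(x)).$$
Then $0\leq h\leq CN^\delta$ and $\|h\|_{C^2}\leq CN^{3\delta}$. For $(\theta,\lambda)$ near $(\theta_0,\lambda_0)$, \eqref{eq:boundary} gives
\begin{equation}\label{eq:rhoh}
|\rho^{\theta,r_1}(x')|\leq CN^de^{-h(x)},\qquad x\in\partial\Omega,\quad|x'-Nx|\leq N^{0.35}.
\end{equation}

\smallskip\emph{Step 2: Harmonic extension.}
On each plane $x+\Pi_\theta$ we use the complex coordinate $\zeta$ given by
$$\zeta\mapsto x+\Re\zeta\,\nabla\Re a(\theta)+\Im\zeta\,\nabla\Im a(\theta).$$
Then $\nabla a(\theta)\cdot\nabla=2\,\partial/\partial\overline\zeta$. Let $\Omega^+:=\{\varrho<N^{-0.1}\}$. Define $H:=h$ outside $\Omega^+$. On each section of $\Omega^+$ by one of these planes, let $H$ be the $\zeta$-harmonic function with boundary values $h$.

Clearly $0\leq H\leq CN^\delta$. Since $\Delta_\zeta\varrho\geq c$, the maximum principle gives
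\begin{equation}\label{eq:barrier}
|H-h|\leq CN^{3\delta}(N^{-0.1}-\varrho)\qquad\text{in }\Omega^+ .
\end{equation}
Hence $|H(x+z)-H(x)|\leq CN^{3\delta}|z|$ whenever $x$ or $x+z$ lies outside $\Omega^+$. The maximum principle on the sections of $\Omega^+\cap(\Omega^+-z)$ extends this inequality to all $x$.

Now let $(y,\theta)$ be near $(y_0,\theta_0)$ and let $N$ be large. The section of $\Omega^+$ through $y$ has a uniformly smooth boundary, at distance at least $c$ from $y$. So its harmonic measure seen from $y$ is at least a constant times arc length. On this boundary $k\cdot n$ has derivative at most $C|k|$, and it sweeps a fixed interval around $0$ within the set $\{\beta_k=1\}$. Since $\int F_N\geq\frac\delta2\log N$, we obtain
\begin{equation}\label{eq:gain}
H(y)\geq c_0\sum_k\frac{\gamma_k}{|k|}\,\delta\log N\geq c_0\delta M'\log N .
\end{equation}
The constant $c_0>0$ does not depend on $M'$ or on the vectors $k$.

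\smallskip\emph{Step 3: A weighted estimate.}
Put $f:=\psi^{\theta,r_2}$, $u(x):=H(x/N)$ and $S:=\sup_{\R^d}e^u|f|<\infty$. The function $u$ is $O(N^{0.01})$, and it varies by $O(1)$ over distances $N^{0.75}$. By Lemma~\ref{lem:gevrey}, the weight $e^u$ can therefore be moved through convolutions at frequency scale $r_2$, at the cost of a constant factor and a negligible error.

Write $b(\theta+\xi)=\nabla a(\theta)\cdot\xi+b_2(\xi)$, where $b_2(\xi)=O(|\xi|^2)$. The identity $b\widehat\psi=\widehat\rho$ becomes
\begin{equation}\label{eq:dbar}
-2i\frac{\partial f}{\partial\overline\zeta}=\rho^{\theta,r_2}-K_N*f ,
\end{equation}
where $K_N$ is the inverse Fourier transform of $\chi(\xi/(2r_2))b_2(\xi)$. Lemma~\ref{lem:gevrey} gives $|K_N(x)|\leq Cr_2^{d+2}e^{-c\sqrt{r_2|x|}}$. Thus $e^u|K_N*f|\leq Cr_2^2S+1$.

Next, $e^u|\rho^{\theta,r_1}|\leq CN^d$ on $\R^d$. Within distance $N^{0.35}$ of $N\partial\Omega$ this follows from \eqref{eq:rhoh} and \eqref{eq:barrier}, and elsewhere $\rho^{\theta,r_1}$ is negligible. The function $\rho^{\theta,r_2}$ is the convolution of $\rho^{\theta,r_1}$ with the inverse Fourier transform of $\chi(\xi/r_2)$. So also $e^u|\rho^{\theta,r_2}|\leq CN^d$.

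Let $\eta$ be a smooth cutoff with bounded gradient, compactly supported in $N\Omega^+$ and equal to $1$ within distance $N^{0.75}$ of $N\Omega$. Where $\eta\neq1$, the function $f$ is negligible. Each section of $N\Omega^+$ is convex and has diameter $O(N)$. On it, choose a holomorphic $\Phi$ with $\Re\Phi=u$, and apply the Cauchy--Pompeiu formula to $\eta e^\Phi f$. By \eqref{eq:dbar},
$$S\leq CN(N^d+r_2^2S).$$
Since $Nr_2^2=N^{-0.2}$, it follows that $S\leq CN^{d+1}$ for large $N$. With \eqref{eq:gain} we get $|f(Ny)|\leq CN^{d+1-c_0\delta M'}$. It remains to choose $M'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness of $Z$, the estimate of Proposition~\ref{prop:slices} holds for all $\theta\in Z_\lambda$, all $\lambda$ near $\lambda_0$, and all $y$ in a ball $U_1$ around $y_0$ with closure in $\Omega$. Let $U$ be a smaller concentric ball.

Take a smooth partition of unity $(\varphi_\alpha)$ on $\T^d$ with $O(N^d)$ terms. Each $\varphi_\alpha$ is supported in a ball of radius $r_2/4$, and its derivatives of order $j$ are $O(r_2^{-j})$. For $y\in NU\cap\Z^d$ write
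$$\psi(y)=\sum_\alpha\frac1{(2\pi)^d}\int_{\T^d}\varphi_\alpha(\vartheta)\widehat\psi(\vartheta)e^{i\vartheta\cdot y}d\vartheta .$$

Suppose first that $\supp\varphi_\alpha$ comes within $r_2/4$ of a point $\theta\in Z_\lambda$. Then $\chi((\vartheta-\theta)/r_2)=1$ on this support. So the corresponding term is $e^{i\theta\cdot y}$ times the convolution of $\psi^{\theta,r_2}$ with a kernel of bounded $L^1$ norm. The mass of that kernel beyond distance $cN$ is smaller than any power of $N$. Hence the term is $O(N^{-M})$.

Otherwise $|b|\geq cr_2$ on $\supp\varphi_\alpha$, and $\varphi_\alpha\widehat\psi=(\varphi_\alpha/b)\widehat\rho$. The derivatives of order $j$ of $\varphi_\alpha/b$ are $O(r_2^{-1-j})$, while $\dist(y,\supp\rho)\geq cN$. Since $r_2N=N^{0.4}$, integration by parts shows that the term is smaller than any power of $N$.

As $M$ is arbitrary, summing over $\alpha$ proves the theorem.
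\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauge}}

The function $p(v):=N^{-1}\log\max_y|\psi^v(y)|$ is convex, with a Lipschitz constant that depends only on $\Omega$. For $0<t\leq1$, its second differences
$$\Delta_i(v):=p(v+te_i)+p(v-te_i)-2p(v)\geq0$$
therefore have integral at most $Ct^2$ over $[-1,1]^d$. Put $\eta:=\varepsilon/(5\sqrt d)$. Choose $t$ so small that $\max_i\Delta_i(v)\leq\eta t$ outside a set of measure $\varepsilon$.

For such $v$ let $\phi:=\psi^v/\max|\psi^v|$, and let $|\phi(y^*)|=1$. We have $p(v\mp te_i)\geq p(v)\mp ty^*_i/N$, and hence $p(v\pm te_i)\leq p(v)\pm ty_i^*/N+\eta t$. This gives
$$|\phi(y)|\leq\exp(\eta tN-t|y-y^*|_\infty).$$
In particular $|\phi(y)|\leq e^{-\eta tN}$ when $|y-y^*|_\infty\geq2\eta N$. It remains to show that the cube $|y-y^*|_\infty\leq3\eta N$ meets $N\partial\Omega$.

If it does not, then the residual of $\phi$ is $O(e^{-\eta tN})$ everywhere. Multiplying by the adjugate matrix, we find that $P:=\det(A^v-\lambda I)$ satisfies $\|P\widehat\phi\|_{L^2}\leq CN^{d/2}e^{-\eta tN}$. Here $P$ ranges over a compact family of non-zero trigonometric polynomials of bounded degree. By the Remez inequality, $\{|P|<s\}$ has measure at most $Cs^\alpha$ for some $\alpha>0$. Take $s=e^{-\eta tN/2}$ and use $|\widehat\phi|\leq CN^d$. Then
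$$1\leq C\|\widehat\phi\|_{L^2}^2\leq CN^{2d}s^\alpha+CN^ds^2,$$
which is false for large $N$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:generic}}

(a) The critical values form a compact null set by Sard's theorem. Let $H$ be one of the countably many subtori of dimension $d-2$. The cosets of $H$ on which $a$ is constant form an analytic subset of the two-dimensional torus $\T^d/H$. This subset is proper, since otherwise every $k$ with $a_k\neq0$ would be orthogonal to $H$. On it, $a$ agrees with a smooth function on $\T^d/H$, namely its average over $H$. So the corresponding values of $a$ form a null set.

Near a regular value the components of $Z_\lambda$ vary smoothly with $\lambda$. Being a translate of a subtorus means that the second fundamental form vanishes, and this property passes to limits. Hence the exceptional set is closed.

(b) Let $h$ be the support function, extended homogeneously of degree one. The boundary point with normal $n$ is $\nabla h(n)$. Put $m:=3d-5$ and fix rank two sublattices $\Lambda_1,\ldots,\Lambda_m$ of $\Z^d$. Let $\mathcal P$ be the space of polynomials of degree at most $6d$. For $P\in\mathcal P$ let $h_P$ be the homogeneous extension of $h+P$ from the sphere.

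For distinct unit vectors $n_1,\ldots,n_m$, the affine map $P\mapsto(\nabla h_P(n_i))_i$ is onto $(\R^d)^m$, by Hermite interpolation. Consider the tuples $(P,n_1,\ldots,n_m,E)$ in which the unit vectors $n_i\perp\Lambda_i$ are distinct and the affine plane $E$ contains all points $\nabla h_P(n_i)$. They form a manifold of dimension
$$\dim\mathcal P+m(d-3)+3(d-2)-m(d-2)=\dim\mathcal P-1 .$$
Its projection to $\mathcal P$ is null. Taking the union over the $\Lambda_i$, we see that for almost every small $P$ no plane contains $m$ doubly resonant points.

If we require in addition that $|n_i-n_j|\geq1/l$ for $i\neq j$, the bad support functions form a closed set. It has empty interior by what was just shown. This gives the residual statement.

(c) For $d=3$, the doubly resonant points are those whose normal has a rational direction, so they are countable. No three points of $\partial\Omega$ are collinear, so any three determine a plane. \hfill$\square$

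\section{Examples}\label{sec:ex}

\subsection{Example 1: a reciprocal symbol}

Let $d=3$ and
$$a(\theta)=2\cos\theta_1+2\cos\theta_2+2i\cos\theta_3 .$$
This is a three-dimensional version of the model in \cite[Eq.~(4)]{ZYF}. On a cube its eigenvectors are products of sines, so there is no skin effect. Hypothesis H1 holds on
$$\mathcal R:=\{\lambda\mid0<|\Re\lambda|<4,\ |\Im\lambda|<2\},$$
since there the components of $Z_\lambda$ are contractible closed curves. Corollaries~\ref{cor:generic} and~\ref{cor:three} apply to every compact $K\subset\mathcal R$.

We check that they apply to a positive proportion of the eigenvalues. Let $\nu$ be a weak limit point of the normalized eigenvalue counting measures. Write $T_N(a)=X+iY$ with $X,Y$ real symmetric. In an orthonormal basis that makes $T_N(a)$ triangular, the real parts of the eigenvalues are the diagonal entries of $X$. Hence
$$\int(\Re\lambda)^{2p}d\nu\leq\frac1{(2\pi)^3}\int_{\T^3}(\Re a)^{2p}d\theta=o(4^{2p}),\qquad p\to\infty ,$$
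and $\nu$ is carried by $|\Re\lambda|<4$. In the same way it is carried by $|\Im\lambda|<2$.

The trace of $T_N(a)^2$ gives $\int\lambda^2d\nu=2$. Now $\Re\lambda^2\leq0$ on the imaginary axis and $\Re\lambda^2\leq16$ on $\mathcal R$, so $\nu(\mathcal R)\geq1/8$. The set of limit points $\nu$ is compact. Therefore some compact $K\subset\mathcal R$ contains at least one ninth of the eigenvalues for all large $N$. On a generic body, the number of eigenvalues with skin modes is thus proportional to the volume.

\subsection{Example 2: a symbol with a drift}

Let $a(\theta)=2e^{i\theta_1}+\frac12e^{-i\theta_1}+2\cos\theta_2+2\cos\theta_3$, and let $\Omega$ be the unit ball. As $\theta_1$ varies, the symbol traverses an ellipse counterclockwise. So $J(\lambda)$ is a positive multiple of $e_1$ for every regular value $\lambda$ in the range of $a$, and $\mathcal C(\lambda)$ is the half ball $y_1\leq0$. The direction of the decay in Theorem~\ref{thm:main} can be seen directly here: every eigenvector is $2^{-y_1}$ times an eigenvector of the adjacency matrix of $\Omega_N$.

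\section{Concluding remarks}\label{sec:concl}

\textbf{1. Generalizations.} We have not proved the statement of \cite{ZYF} in its full generality. For a prescribed symbol with $J(\lambda)\neq0$, we do not exclude eigenvectors that live in the interior of $\mathcal C(\lambda)$. Theorem~\ref{thm:main} is restricted to scalar symbols, because Proposition~\ref{prop:boundary} uses a scalar factorization. The case $d=2$ is not treated, since \eqref{eq:X3} requires $Z_\lambda$ to have positive dimension. We also do not address the converse assertion of \cite{ZYF} about symbols whose range has area zero.

\smallskip
\textbf{2. Eigenvalues.} Theorem~\ref{thm:main} does not locate the eigenvalues. Consider a reciprocal symbol as in Proposition~\ref{prop:generic}(a) whose range has positive area. The amoeba formula of \cite{WSW} predicts an absolutely continuous limiting distribution. If that is so, Corollary~\ref{cor:generic} covers all but an arbitrarily small fraction of the eigenvalues. Example~1 gives an unconditional positive fraction.

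\smallskip
\textbf{3. Rates.} On generic curved domains, the bulk amplitude decays faster than any power of the size. This contrasts with the power laws predicted in \cite{ZSS} for parallelotopes. Our proof uses only finitely many resonant directions for each exponent $M$, and it does not determine the true rate.

\begin{thebibliography}{99}
\bibitem{ABCDH} H. Ammari, S. Barandun, J. Cao, B. Davies and E.O. Hiltunen, Mathematical foundations of the non-Hermitian skin effect, arXiv:2306.15587.
\bibitem{BVZ} A. Basak, M. Vogel and O. Zeitouni, Localization of eigenvectors of non-Hermitian banded noisy Toeplitz matrices, arXiv:2103.17148.
\bibitem{BC} J. Beck and W.W.L. Chen, Irregularities of Distribution, Cambridge University Press, Cambridge, 1987.
\bibitem{BG} A. B\"ottcher and S.M. Grudsky, Spectral Properties of Banded Toeplitz Matrices, SIAM, Philadelphia, 2005.
\bibitem{DH} J.J. Duistermaat and L. H\"ormander, Fourier integral operators II, Acta Math. 128 (1972), 183--269.
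\bibitem{HN} N. Hatano and D.R. Nelson, Localization transitions in non-Hermitian quantum mechanics, Phys. Rev. Lett. 77 (1996), 570--573.
\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, Acta Math. 99 (1958), 165--202.
\bibitem{JT} B. Jessen and H. Tornehave, Mean motions and zeros of almost periodic functions, Acta Math. 77 (1945), 137--279.
\bibitem{KSB} L. Koekenbier and H. Schulz-Baldes, Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues, arXiv:2403.18942.
\bibitem{OKSS} N. Okuma, K. Kawabata, K. Shiozaki and M. Sato, Topological origin of non-Hermitian skin effects, Phys. Rev. Lett. 124 (2020), 086801.
\bibitem{SS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, Math. Scand. 8 (1960), 15--38.
\bibitem{WSW} H.-Y. Wang, F. Song and Z. Wang, Amoeba formulation of non-Bloch band theory in arbitrary dimensions, Phys. Rev. X 14 (2024), 021011.
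\bibitem{XXH} Y. Xiong, Z.-Y. Xing and H. Hu, Non-Hermitian skin effect in arbitrary dimensions: non-Bloch band theory and classification, arXiv:2407.01296.
\bibitem{YW} S. Yao and Z. Wang, Edge states and topological invariants of non-Hermitian systems, Phys. Rev. Lett. 121 (2018), 086803.
\bibitem{ZSS} K. Zhang, C. Shu and K. Sun, Algebraic non-Hermitian skin effect and generalized Fermi surface formula in arbitrary dimensions, arXiv:2406.06682.
\bibitem{ZYF} K. Zhang, Z. Yang and C. Fang, Universal non-Hermitian skin effect in two and higher dimensions, Nat. Commun. 13 (2022), 2496; arXiv:2102.05059.
\end{thebibliography}

\end{document}
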